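\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{Solvability of complex Lie algebras in which every subalgebra is a subideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The paper proves that a complex Lie algebra of arbitrary dimension is solvable if all its Lie subalgebras are subideals. This is the Lie counterpart of M\"ohres' theorem on groups with all subgroups subnormal. It was previously known under the additional assumption that the algebra has no non-zero perfect sections. The result holds over all Brauer fields of characteristic zero, and it extends to locally nilpotent Lie algebras in which each subalgebra is either nilpotent or a subideal. It is also shown that, over a Brauer field of any characteristic, a locally nilpotent Lie algebra whose proper subalgebras are nilpotent is solvable. The proofs are based on a construction of large Lie subalgebras inside subspaces of finite codimension.
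\end{abstract}
\maketitle

\section{Introduction}

This paper has two goals. The first is to show that, in a wide class of perfect Lie algebras, every subspace of finite codimension contains a large Lie subalgebra. The second is to use this to settle, for complex Lie algebras, the following problem: \emph{if all Lie subalgebras of a Lie algebra $L$ are subideals, must $L$ be solvable?}

Recall that a Lie subalgebra $H$ of $L$ is a \emph{subideal} (more precisely, a \emph{$d$-step subideal}) if there is a chain
\[
H=H_d\subseteq H_{d-1}\subseteq\dots\subseteq H_0=L
\]
in which each $H_{i+1}$ is a Lie ideal of $H_i$. Denote by $\mathfrak D$ the class of Lie algebras all of whose Lie subalgebras are subideals. It contains all nilpotent Lie algebras and, by Engel's theorem, no other finite-dimensional ones.

The corresponding class of groups has a long history. Roseblade \cite{R} showed that a group is nilpotent if all its subgroups are subnormal in a bounded number of steps. Heineken and Mohamed \cite{HM} showed that the bound cannot be omitted. After partial results of Brookes \cite{Bro} and Casolo \cite{C1}, M\"ohres \cite{M} proved that every group with all subgroups subnormal is solvable. The survey \cite{C2} gives a detailed account.

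For Lie algebras the theory followed the same course up to the last step. The counterpart of Roseblade's theorem holds over every field (see \cite{A} and \cite[Chapter 7]{AS}). Unsin \cite{U} found a metabelian Lie algebra in $\mathfrak D$ with zero centre, so algebras in $\mathfrak D$ need not be nilpotent. In 1988 Honda \cite{Ho} obtained the counterparts of the results of Brookes and Casolo. In particular, an algebra in $\mathfrak D$ is solvable if it has no non-zero perfect sections. This leaves the question of whether $\mathfrak D$ contains a non-zero perfect algebra, and we know of no later progress on it. The Mal'cev correspondence does not reduce it to M\"ohres' theorem, because the condition $L\in\mathfrak D$ only concerns those subgroups of the associated group that come from Lie subalgebras.

We show that there are no such algebras over $\mathbb C$ and, more generally, over any Brauer field of characteristic zero (the definition is recalled in Section \ref{S2}). Thus our main result, Theorem \ref{main}, is that
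\begin{center}
\emph{over a Brauer field of characteristic zero, every Lie algebra in $\mathfrak D$ is solvable.}
\end{center}
This covers all algebraically closed fields of characteristic zero, all $p$-adic fields and all totally imaginary number fields. Over Brauer fields of positive characteristic we obtain the same conclusion for sums of nilpotent ideals and for algebras with an Engel identity. We do not settle the problem in full in positive characteristic, nor over fields such as $\mathbb Q$ and $\mathbb R$. Examples \ref{Ep} and \ref{Ereal} show where the two assumptions on the field are used.

Section \ref{S2} lists the known theorems on which we rely and establishes some elementary facts about subideals and perfect Lie algebras.

In Section \ref{S3} we introduce \emph{uniform} Lie algebras. In such an algebra, a fixed finite set together with a commutator $[x,y]$ generates a nilpotent subalgebra whose class is bounded independently of $y$. By considering the Baer radical of a Cartesian power of $L$, we prove that in characteristic zero each $L\in\mathfrak D$ is uniform.

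Section \ref{S4} contains the main construction. Over a Brauer field, each subspace of finite codimension in a non-zero perfect uniform Lie algebra contains a non-nilpotent Lie subalgebra that lies in no solvable ideal. The plan of building a subalgebra step by step while avoiding a given element, and of reducing each step to polynomial equations, comes from M\"ohres' work on groups (see \cite{C2}). Uniformity provides the bound on the degrees of these equations.

In Section \ref{S5} we combine this construction with a reduction that follows Brookes, Casolo and Honda, and prove the main result. In Section \ref{S6} we extend it to locally nilpotent Lie algebras whose non-nilpotent subalgebras are subideals. We also treat, in all characteristics, those whose proper subalgebras are nilpotent. These statements correspond to theorems of Smith \cite{S} and Asar \cite{As} on groups.

\section{Subideals and perfect Lie algebras}\label{S2}

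All Lie algebras are considered over a field $k$ and may have any dimension.

\begin{notation}
We write $H\le L$ if $H$ is a Lie subalgebra of $L$. For $S\subseteq L$, we denote by $\langle S\rangle$ the Lie subalgebra and by $\Id_L(S)$ the Lie ideal of $L$ generated by $S$. The derived series is $L^{(0)}=L$, $L^{(n+1)}=[L^{(n)},L^{(n)}]$. A subspace $W$ is \emph{infinite-dimensional modulo} a subspace $N$ if $\dim (W+N)/N=\infty$.
\end{notation}

A Lie algebra $L$ is \emph{perfect} if $L=[L,L]$. It is \emph{locally nilpotent} if its finitely generated Lie subalgebras are nilpotent, and hence finite-dimensional. It is a \emph{Baer algebra} if $ka$ is a subideal for each $a\in L$, and a \emph{Fitting algebra} if it is the sum of its nilpotent Lie ideals. Each algebra in $\mathfrak D$ is a Baer algebra.

We will use the following two results about subideals.

\begin{theorem}[Hartley \cite{Ha}; see also {\cite[Chapter 6]{AS}}]\label{Hartley}
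Let $\operatorname{char}k=0$. In any Lie algebra $L$ over $k$, the Lie subalgebra $\beta(L)$ generated by all finite-dimensional nilpotent subideals is a locally nilpotent Lie ideal.
\end{theorem}

The ideal $\beta(L)$ is called the \emph{Baer radical} of $L$.

\begin{theorem}[\cite{A}; see also {\cite[Chapter 7]{AS}}]\label{Amayo}
For each $d$, there is an integer $\mu(d)$ such that a Lie algebra in which all Lie subalgebras are $d$-step subideals is nilpotent of class at most $\mu(d)$.
\end{theorem}

A field $k$ is a \emph{Brauer field} if, for each $d\ge1$, there is $n$ such that every equation
\[
a_1t_1^d+\dots+a_nt_n^d=0,\qquad a_i\in k,
\]
has a non-zero solution in $k^n$. Examples include algebraically closed fields, finite fields, $p$-adic fields, totally imaginary number fields and the fields $\mathbb C(t_1,\dots,t_m)$ (see \cite[Section 2]{BDS}).

\begin{theorem}[Brauer \cite{Bra}]\label{Brauer}
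Let $k$ be a Brauer field. For all $s$ and $c$, there is $n$ such that any $s$ homogeneous polynomials over $k$ in $n$ variables, of degrees between $1$ and $c$, have a common zero in $k^n\setminus\{0\}$.
\end{theorem}

If $k$ is algebraically closed, one can take $n=s+1$.

For $H\le K$, define the \emph{ideal closure series} of $H$ in $K$ by
\begin{equation}\label{ics}
I_0(H,K)=K,\qquad I_{n+1}(H,K)=\Id_{I_n(H,K)}(H).
\end{equation}
The next lemma is standard. We include its short proof.

\begin{lemma}\label{Lics}
Let $H\le K$.
\begin{itemize}
\item[(i)] $H$ is a $d$-step subideal of $K$ if and only if $I_d(H,K)=H$.
\item[(ii)] If $H\le H'\le K'$ and $K\le K'$, then $I_n(H,K)\subseteq I_n(H',K')$ for all $n$.
\item[(iii)] $I_n(H,K)$ is the union of the algebras $I_n(F,K)$ over all finitely generated $F\le H$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $H=H_d\subseteq\dots\subseteq H_0=K$ is a chain as in the definition of a subideal, then $I_n(H,K)\subseteq H_n$ by induction. The converse is clear.

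(ii) If the inclusion holds for $n$, then $I_{n+1}(H',K')\cap I_n(H,K)$ is a Lie ideal of $I_n(H,K)$ that contains $H$. Hence the inclusion holds for $n+1$.

(iii) By (ii), the unions in question are directed. If the statement holds for $n$, then $\bigcup_F I_{n+1}(F,K)$ is a Lie ideal of $\bigcup_F I_n(F,K)=I_n(H,K)$ that contains $H$. So it contains $I_{n+1}(H,K)$. The reverse inclusion follows from (ii).
\end{proof}

Note also that if $H\le K\le L$ and $H$ is a $d$-step subideal of $L$, then it is a $d$-step subideal of $K$. A proper subideal of $L$ always lies in a proper Lie ideal of $L$.

\begin{lemma}\label{Lperf}
Let $P$ be a non-zero perfect locally nilpotent Lie algebra.
\begin{itemize}
\item[(i)] $\Id_P(x)\ne P$ for each $x\in P$.
\item[(ii)] If $x\in P$ and $\dim[x,P]<\infty$, then $[x,P]=\{0\}$.
\item[(iii)] There are $x,y\in P$ such that $[y,[x,P]]$, and hence also $[x,P]$, is infinite-dimensional.
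\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that $\Id_P(x)=P$. Then $x\in[P,\Id_P(x)]$. Hence there is a finitely generated $F\le P$ containing $x$ such that $x\in[F,J]$, where $J=\Id_F(x)$. As $[F,J]$ is a Lie ideal of $F$, we have $J=[F,J]$. Since $F$ is nilpotent, $J=\{0\}$. Thus $x=0$ and $P=\{0\}$, a contradiction.

(ii) The centralizer $C$ of $x$ is a Lie subalgebra of finite codimension. Let $y_1,\dots,y_r$ be a basis of a complementary subspace. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra $\mathcal U(P)$ is spanned by the products $y_1^{n_1}\cdots y_r^{n_r}w$ with $w\in\mathcal U(C)$. In the adjoint representation we have $\mathcal U(C)x=kx$. Therefore
\[
J:=\Id_P(x)=\mathcal U(P)x\subseteq\langle x,y_1,\dots,y_r\rangle,
\]
so that $\dim J<\infty$. The Lie algebra $\ad(P)|_J$ is finite-dimensional and locally nilpotent, hence nilpotent. As it is also perfect, it is zero. Thus $[x,P]=\{0\}$.

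(iii) Suppose that all operators $\ad(y)\ad(x)$ on $P$ have finite rank. Then so do all operators $\ad([y,x])$. As $P=[P,P]$, each $\ad(z)$, $z\in P$, has finite rank. By (ii), $P$ is commutative, which is impossible for a non-zero perfect algebra.
\end{proof}

For a Lie ideal $J$ of $P$, set
\begin{equation}\label{Phi}
\Phi(J)=\{y\in P:\ \dim\,([y,[x,P]]+J)/J<\infty\ \text{ for all }x\in P\}.
\end{equation}

\begin{corollary}\label{CPhi}
Let $J$ be a proper Lie ideal of a perfect locally nilpotent Lie algebra $P$. Then $\Phi(J)$ is a proper Lie ideal of $P$.
\end{corollary}

\begin{proof}
Passing to $P/J$, we may assume that $J=\{0\}$. Then $\Phi(J)$ is the subspace of all $y$ such that $\ad(y)\ad(x)$ has finite rank for each $x$. For such $y$ and all $x,z\in P$, the operator
\[
\ad([y,z])\ad(x)=\bigl(\ad(y)\ad(z)\bigr)\ad(x)-\ad(z)\bigl(\ad(y)\ad(x)\bigr)
\]
has finite rank. Thus $\Phi(J)$ is a Lie ideal. It is proper by Lemma \ref{Lperf}(iii).
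\end{proof}

\section{Uniform Lie algebras and radicals of Cartesian powers}\label{S3}

In a locally nilpotent Lie algebra, the nilpotency class of $\langle S,z\rangle$ may be unbounded when a finite set $S$ is fixed and $z$ varies. We will need a bound when $z$ ranges over a subspace $[x,L]$.

\begin{definition}\label{Dunif}
A Lie algebra $L$ is \emph{uniform} if, for each finite subset $S$ of $L$ and each $x\in L$, there is an integer $c$ such that all Lie algebras $\langle S,[x,y]\rangle$, $y\in L$, are nilpotent of class at most $c$.
\end{definition}

Taking $y=0$, we see that uniform Lie algebras are locally nilpotent. Lie subalgebras of uniform Lie algebras are uniform.

For a set $\Lambda$, denote by $L^\Lambda$ the Lie algebra of all families $(a_\lambda)_{\lambda\in\Lambda}$ in $L$ with coordinate-wise operations. For $a\in L$, let $\widehat a\in L^\Lambda$ be the constant family with value $a$.

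\begin{lemma}\label{Lpower}
Let $\Lambda$ be the underlying set of $L$. If $L^\Lambda$ has a locally nilpotent Lie ideal $R$ that contains $\widehat a$ for all $a\in L$, then $L$ is uniform.
\end{lemma}

\begin{proof}
Let $g\in L^\Lambda$ be the family whose coordinate with index $y$ is $y$. Let $S\subseteq L$ be finite and $x\in L$. As $R$ is a Lie ideal, $[\widehat x,g]\in R$. Hence the Lie algebra generated by $[\widehat x,g]$ and all $\widehat a$, $a\in S$, is nilpotent of some class $c$. Its image under the projection onto the coordinate with index $y$ is $\langle S,[x,y]\rangle$.
\end{proof}

\begin{theorem}\label{Tunif}
A Lie algebra $L$ over $k$ is uniform in each of the following cases:
\begin{itemize}
\item[(i)] $\operatorname{char}k=0$ and $L$ is a Baer algebra;
\item[(ii)] $L$ is a Fitting algebra;
\item[(iii)] $L$ satisfies an Engel identity, that is, there is $n$ such that $\ad(a)^n=0$ for all $a\in L$.
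\end{itemize}
\end{theorem}

\begin{proof}
In each case we find an ideal $R$ as in Lemma \ref{Lpower}.

(i) Let $a\in L$ and let $ka=H_d\subseteq\dots\subseteq H_0=L$, where each $H_{i+1}$ is a Lie ideal of $H_i$. Then $H_{i+1}^\Lambda$ is a Lie ideal of $H_i^\Lambda$. The algebra $H_d^\Lambda$ is commutative, so $k\widehat a$ is a Lie ideal of it. Thus $k\widehat a$ is a subideal of $L^\Lambda$, and $\widehat a\in\beta(L^\Lambda)$. By Theorem \ref{Hartley}, we can take $R=\beta(L^\Lambda)$.

(ii) Let $R$ be the sum of all nilpotent Lie ideals of $L^\Lambda$. A finite sum of nilpotent Lie ideals is nilpotent. Hence $R$ is locally nilpotent, and each $a\in L$ lies in a nilpotent Lie ideal $J$ of $L$. Then $\widehat a\in J^\Lambda\subseteq R$.

(iii) The algebra $L^\Lambda$ satisfies the same identity. By the theorem of Kostrikin and Zelmanov \cite{K,Z1,Z2}, every Lie algebra with an Engel identity is locally nilpotent. So we can take $R=L^\Lambda$.
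\end{proof}

The restriction on the characteristic in (i) is necessary.

\begin{example}\label{Ep}
Let $\operatorname{char}k=p>0$ and
\[
X=k[s,t_1,t_2,\dots]/(s^p,t_1^2,t_2^3,\dots).
\]
Let $G$ be the linear span of the operators of multiplication by $s$ and by the $t_i$, and of the operators $t_i\partial$, where $\partial=\partial/\partial s$. As $[t_i\partial,s]=t_i$, it is a nilpotent Lie algebra of class $2$. Each $g\in G$ commutes with all $t_i$ and satisfies $g^pX\subseteq t_1X+\dots+t_mX$ for some $m$. Hence $g$ is a nilpotent operator.

Regard $X$ as a commutative Lie algebra and form the semidirect product $L=G\ltimes X$. For each $a\in L$, the algebra $ka+X$ is a nilpotent subideal of $L$. So $L$ is a Baer algebra. However, $1\in X$ and $[s,t_i\partial]=-t_i\in G$ generate a Lie algebra of class greater than $i$. Thus $L$ is not uniform.
\end{example}

\section{Lie subalgebras in subspaces of finite codimension}\label{S4}

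We first show how to adjoin one element to a finite-dimensional Lie subalgebra without leaving a given subspace of finite codimension.

\begin{lemma}\label{Lstep}
Let $M$ be a uniform Lie algebra over a Brauer field. Let $Y$ be a subspace of finite codimension in $M$ and $U\subseteq Y$ be a finite-dimensional Lie subalgebra. Let $x\in M$, and let a subspace $W\subseteq[x,M]$ be infinite-dimensional modulo a subspace $N$ of $M$. Then there is $z\in W\setminus N$ such that $\langle U,z\rangle\subseteq Y$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r$ be a basis of $U$, and let $Y$ be the intersection of the kernels of linear functionals $f_1,\dots,f_m$. By Definition \ref{Dunif}, there is $c$ such that $\langle U,z\rangle$ is nilpotent of class at most $c$ for all $z\in W$.

Let $w_1,\dots,w_q$ be all formal Lie monomials of length at most $c$ in the symbols $u_1,\dots,u_r,Z$ in which $Z$ occurs. Then
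\begin{equation}\label{span}
\langle U,z\rangle=U+kw_1(z)+\dots+kw_q(z)\quad\text{for all }z\in W.
\end{equation}
Take $n$ from Theorem \ref{Brauer} for $s=mq$ and this $c$. Choose $e_1,\dots,e_n\in W$ linearly independent modulo $N$. Each expression
\[
f_i\bigl(w_j(t_1e_1+\dots+t_ne_n)\bigr)
\]
is a homogeneous polynomial in $t_1,\dots,t_n$, possibly zero. Its degree is the number of occurrences of $Z$ in $w_j$, which lies between $1$ and $c$. Hence these polynomials have a common zero $(t_1,\dots,t_n)\ne0$. The element $z=\sum t_ie_i$ lies in $W\setminus N$ and, by (\ref{span}), $\langle U,z\rangle\subseteq Y$.
\end{proof}

\begin{corollary}\label{Cstep}
Let $M$, $Y$ and $U$ be as in Lemma \ref{Lstep}. Let $P$ be a perfect Lie subalgebra of $M$ and $J$ be a proper Lie ideal of $P$. Then there is $z\in P\setminus J$ such that $\langle U,z\rangle\subseteq Y$.
\end{corollary}

\begin{proof}
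By Lemma \ref{Lperf}(iii) applied to $P/J$, there is $x\in P$ such that $W=[x,P]$ is infinite-dimensional modulo $J$. Apply Lemma \ref{Lstep} with $N=J$.
\end{proof}

The algebra $\langle U,z\rangle$ is again finite-dimensional, so these steps can be repeated. This leads to the main result of the section.

\begin{theorem}\label{Tlarge}
Let $M$ be a uniform Lie algebra over a Brauer field and let $M$ have a non-zero perfect Lie ideal $P$. Let $Y$ be a subspace of finite codimension in $M$ and $F\subseteq Y$ be a finite-dimensional Lie subalgebra. Then there is a Lie subalgebra $H$ with $F\subseteq H\subseteq Y$ such that
\begin{itemize}
\item[(i)] $H$ is not contained in any solvable Lie ideal of $M$;
\item[(ii)] $H$ is not nilpotent.
\end{itemize}
\end{theorem}

\begin{proof}
Call a Lie subalgebra \emph{admissible} if it is finite-dimensional and lies in $Y$. We will prove that, for each admissible $U$ and each $n\ge1$,
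\begin{itemize}
\item[a)] there is an admissible $U'\supseteq U$ with $\Id_M(U')^{(n)}\ne\{0\}$;
\item[b)] there is an admissible $U'\supseteq U$ of nilpotency class greater than $n$.
\end{itemize}
Starting with $F$ and applying a) and b) for $n=1,2,\dots$, we then obtain an increasing sequence of admissible subalgebras. Its union $H$ has the required properties.

a) For Lie ideals $J_1,J_2,\dots$ of $M$, define Lie ideals $\delta_0(J_1)=J_1$ and
\[
\delta_{m+1}(J_1,\dots,J_{2^{m+1}})=\bigl[\delta_m(J_1,\dots,J_{2^m}),\,\delta_m(J_{2^m+1},\dots,J_{2^{m+1}})\bigr].
\]
The operation $\delta_n$ preserves inclusions and arbitrary sums in each argument, and $\delta_n(J,\dots,J)=J^{(n)}$. We will choose $z_1,\dots,z_{2^n}\in P$ so that, for each $i$, the algebra $U_i=\langle U,z_1,\dots,z_i\rangle$ is admissible and
\begin{equation}\label{delta}
\delta_n\bigl(\Id_M(z_1),\dots,\Id_M(z_i),P,\dots,P\bigr)\ne\{0\}.
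\end{equation}
For $i=0$ this holds, as $P^{(n)}=P\ne\{0\}$.

Suppose that it holds for some $i<2^n$. Let $N$ be the sum of all Lie ideals $J$ of $M$ satisfying
\[
\delta_n\bigl(\Id_M(z_1),\dots,\Id_M(z_i),J,P,\dots,P\bigr)=\{0\}.
\]
Then $N$ itself satisfies this equality. By (\ref{delta}), $P\cap N$ is a proper Lie ideal of $P$. By Corollary \ref{Cstep}, there is $z_{i+1}\in P\setminus N$ such that $\langle U_i,z_{i+1}\rangle$ is admissible. As $\Id_M(z_{i+1})\not\subseteq N$, (\ref{delta}) holds for $i+1$. At the end we set $U'=U_{2^n}$.

b) Set $J_0=\{0\}$ and $J_{i+1}=\Phi(J_i)$ (see (\ref{Phi})). By Corollary \ref{CPhi}, all $J_i$ are proper Lie ideals of $P$. By Corollary \ref{Cstep}, there is $y_n\in P\setminus J_n$ such that $V_n=\langle U,y_n\rangle$ is admissible.

Suppose that, for some $i\ge1$, we have an admissible algebra $V_i$ and an element $y_i\in(V_i\cap P)\setminus J_i$. As $y_i\notin\Phi(J_{i-1})$, there is $x\in P$ such that $[y_i,[x,P]]$ is infinite-dimensional modulo $J_{i-1}$. Hence $W=[x,P]$ is infinite-dimensional modulo the subspace
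\[
N=\{z\in M:\ [y_i,z]\in J_{i-1}\}.
\]
By Lemma \ref{Lstep}, there is $z\in W\setminus N$ such that $V_{i-1}=\langle V_i,z\rangle$ is admissible. Set $y_{i-1}=[y_i,z]$. Then $y_{i-1}\in(V_{i-1}\cap P)\setminus J_{i-1}$.

After $n$ steps we obtain a non-zero element $y_0$ which is a commutator of $n+1$ elements of $V_0$. So we can take $U'=V_0$.
\end{proof}

Lemma \ref{Lstep} fails over ordered fields, even for nilpotent Lie algebras.

\begin{example}\label{Ereal}
Let $E$ be an infinite-dimensional space over an ordered field $k$ with a positive definite symmetric bilinear form $(\cdot,\cdot)$. Let $e\mapsto e'$ be an isomorphism of $E$ onto another space $E'$. On $M=ku\oplus E\oplus E'\oplus ka$, set
\[
[u,e]=e',\qquad [e',f]=(e,f)a\qquad\text{for }e,f\in E,
\]
and let all products of summands not determined by these formulas and skew-symmetry be zero. The Jacobi identity follows from the symmetry of the form, and $M$ is nilpotent of class $3$.

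Take $U=ku$, $Y=ku\oplus E\oplus E'$ and $N=ku\oplus E'\oplus ka$. If $z\notin N$ has component $e$ in $E$, then $[[u,z],z]=(e,e)a\ne0$. Hence $\langle U,z\rangle\not\subseteq Y$.

To obtain a subspace $W$ of the form required in Lemma \ref{Lstep}, let $A=k[t]/(t^2)$ and let $D$ be the derivation of $M$ that is the identity on $E\oplus E'$ and satisfies $Du=0$, $Da=2a$. Rescale by giving $u$, $E\oplus E'$ and $a$ the degrees $0$, $2$ and $4$, and consider the nilpotent Lie algebra
\[
\widetilde M=kx\ltimes\bigl(M\otimes k[t]/(t^3)\bigr),\qquad \ad(x)=D\otimes t.
\]
Then $W=E\otimes t\subseteq[x,\widetilde M]$ is infinite-dimensional, and $\langle u\otimes1,z\rangle$ contains $a\otimes t^2$ for each non-zero $z\in W$. So the conclusion of Lemma \ref{Lstep} fails for $U=k(u\otimes1)$, $N=\{0\}$ and any hyperplane that contains $u\otimes1$ but not $a\otimes t^2$.
\end{example}

\section{Lie algebras in which all subalgebras are subideals}\label{S5}

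\subsection{Reduction to a perfect ideal}

The results of this subsection hold over every field. The argument for the first one is due to Brookes \cite{Bro}, and that for the second to Casolo \cite{C1}. Their results were carried over to Lie algebras by Honda \cite{Ho}. We give proofs, since we need the statements under a weaker hypothesis.

\begin{lemma}\label{LBrookes}
Let $L$ be a non-solvable locally nilpotent Lie algebra in which all non-solvable Lie subalgebras are subideals. Then there are a non-solvable $K\le L$, a finite-dimensional $F\le K$ and an integer $d$ such that each non-solvable $H$ with $F\le H\le K$ is a $d$-step subideal of $K$.
\end{lemma}

\begin{proof}
Assume the contrary, and set $K_0=L$, $F_0=\{0\}$. Suppose that we have a non-solvable $K_{n-1}$ and a finite-dimensional $F_{n-1}\le K_{n-1}$. By our assumption, there is a non-solvable $K_n$ with $F_{n-1}\le K_n\le K_{n-1}$ that is not an $n$-step subideal of $K_{n-1}$. By Lemma \ref{Lics}(i), there is
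\[
a_n\in I_n(K_n,K_{n-1})\setminus K_n.
\]
By Lemma \ref{Lics}(ii) and (iii), and since $K_n^{(n)}\ne\{0\}$, we can choose a finitely generated $F_n$ such that
\[
F_{n-1}\le F_n\le K_n,\qquad a_n\in I_n(F_n,L),\qquad F_n^{(n)}\ne\{0\}.
\]
As $L$ is locally nilpotent, $F_n$ is finite-dimensional, and the construction continues.

The Lie algebra $H=\bigcup_nF_n$ is non-solvable and lies in every $K_n$. Hence $a_n\in I_n(H,L)\setminus H$ for all $n$. So $H$ is not a subideal of $L$, a contradiction.
\end{proof}

\begin{proposition}\label{Pred}
Let $L$ be as in Lemma \ref{LBrookes}. Then $L$ has a Lie subalgebra $M=F+P$ such that
\begin{itemize}
\item[(i)] $F$ is a finite-dimensional Lie subalgebra and $P$ is a non-zero perfect Lie ideal of $M$;
\item[(ii)] each proper Lie subalgebra of $M$ that contains $F$ is solvable.
\end{itemize}
\end{proposition}

\begin{proof}
Take $K$, $F$ and $d$ from Lemma \ref{LBrookes}. Let $H$ be non-solvable with $F\le H\le K$, and set $H_i=I_i(H,K)$. Then $H_d=H$. Each Lie subalgebra between $H_{i+1}$ and $H_i$ contains $H$. Hence it is a $d$-step subideal of $K$, and therefore of $H_i$. By Theorem \ref{Amayo}, $H_i/H_{i+1}$ is nilpotent of class at most $\mu(d)$. Setting $m=d\mu(d)$, we obtain that
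\begin{equation}\label{contain}
K^{(m)}\subseteq H\quad\text{for each non-solvable }H\text{ with }F\le H\le K.
\end{equation}

Apply (\ref{contain}) to $H=F+K^{(j)}$, where $j\ge m$. We get $\dim K^{(m)}/K^{(j)}\le\dim F$ for all $j\ge m$. Hence the derived series of $K$ stabilizes at a perfect Lie ideal $P\subseteq K^{(m)}$. As $K$ is non-solvable, $P\ne\{0\}$.

Set $M=F+P$. By (\ref{contain}), a non-solvable Lie subalgebra of $M$ that contains $F$ also contains $P$, so it coincides with $M$.
\end{proof}

\subsection{Solvability}

\begin{theorem}\label{Tgen}
Let $L$ be a uniform Lie algebra over a Brauer field. If all non-nilpotent Lie subalgebras of $L$ are subideals, then $L$ is solvable.
\end{theorem}

\begin{proof}
Suppose that $L$ is not solvable. Take $M=F+P$ from Proposition \ref{Pred}. The algebra $M$ is uniform. As $F$ is nilpotent and $M$ is not, $F$ lies in a subspace $Y$ of codimension one in $M$. Let $H$ be a Lie subalgebra provided by Theorem \ref{Tlarge}, so that $F\subseteq H\subseteq Y$.

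By Theorem \ref{Tlarge}(ii), $H$ is not nilpotent. Hence it is a subideal of $L$, and so of $M$. As $H\ne M$, it lies in a proper Lie ideal $J$ of $M$. Since $F\subseteq J$, Proposition \ref{Pred}(ii) shows that $J$ is solvable. This contradicts Theorem \ref{Tlarge}(i).
\end{proof}

\begin{theorem}\label{main}
Let $L$ be a Lie algebra over a Brauer field of characteristic zero, for example over $\mathbb C$. If all Lie subalgebras of $L$ are subideals, then $L$ is solvable.
\end{theorem}

\begin{proof}
As $L$ is a Baer algebra, it is uniform by Theorem \ref{Tunif}(i). Apply Theorem \ref{Tgen}.
\end{proof}

There is no bound on the derived length in Theorem \ref{main}, because $\mathfrak D$ contains all nilpotent Lie algebras.

In arbitrary characteristic, Theorem \ref{Tgen} and parts (ii) and (iii) of Theorem \ref{Tunif} yield the following.

\begin{corollary}\label{Cp}
Let $L$ be a Lie algebra over a Brauer field in which all non-nilpotent Lie subalgebras are subideals. If $L$ is a Fitting algebra or satisfies an Engel identity, then $L$ is solvable.
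\end{corollary}

\section{Locally nilpotent Lie algebras with many nilpotent subalgebras}\label{S6}

In characteristic zero, uniformity in Theorem \ref{Tgen} can be replaced by local nilpotency.

\begin{theorem}
Let $L$ be a locally nilpotent Lie algebra over a Brauer field of characteristic zero. If each Lie subalgebra of $L$ is either nilpotent or a subideal, then $L$ is solvable.
\end{theorem}

\begin{proof}
Suppose that $L$ is not solvable. By Proposition \ref{Pred}, it has a non-zero perfect Lie subalgebra $P$. All non-nilpotent Lie subalgebras of $P$ are subideals of $P$.

Assume that $P$ has a proper Lie ideal $J$ that is not nilpotent. Then all Lie subalgebras of $P$ containing $J$ are subideals, so that $P/J\in\mathfrak D$. As $P/J$ is non-zero and perfect, this contradicts Theorem \ref{main}.

Thus all proper Lie ideals of $P$ are nilpotent. By Lemma \ref{Lperf}(i), $P$ is a Fitting algebra. By Corollary \ref{Cp}, it is solvable, a contradiction.
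\end{proof}

Our last result has no restriction on the characteristic. In particular, it holds over all finite fields and all algebraically closed fields.

\begin{theorem}
Let $L$ be a non-zero locally nilpotent Lie algebra over a Brauer field. If all proper Lie subalgebras of $L$ are nilpotent, then $L$ has a nilpotent Lie ideal of codimension one. In particular, $L$ is solvable.
\end{theorem}

\begin{proof}
Suppose that $L$ is perfect. By Lemma \ref{Lperf}(i), each element of $L$ lies in a proper, and hence nilpotent, Lie ideal. So $L$ is a Fitting algebra. Its only non-nilpotent Lie subalgebra is $L$ itself, which is a subideal. By Corollary \ref{Cp}, $L$ is solvable, a contradiction.

Thus $[L,L]\ne L$. Any subspace of codimension one that contains $[L,L]$ is a proper Lie ideal, so it is nilpotent.
\end{proof}

\end{document}
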